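# Consistency of the Schwarz Criterion and the Exact Minimal Penalty for Multiple Change Point Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies the estimation of the number of change points in the mean of $n$ Gaussian observations by penalized least squares. The Schwarz criterion charges $2\log n$ for each change point. Its consistency is known for a fixed signal and a fixed upper bound on the number of changes, while existing results for more general signals need a larger penalty. We prove that it is consistent for any number of change points, with no upper bound, under a signal strength condition of the optimal order. Its worst-case error probability is of exact order $(\log n)^{-1/2}$. More generally, a penalty $\lambda_n$ is uniformly consistent if and only if $\lambda_n-2\log n+\log\log n\to\infty$, and a single weak change point already forces this threshold. When the variance is unknown, we show that the search can be extended until about $(6n/\pi)^{1/3}$ residual degrees of freedom remain, and no further.

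## 1 Introduction

Long ordered data sequences arise in genomics, climatology and finance, and their means are often only piecewise constant. The basic model for such data is

$$Y_i=\mu_k+\sigma\epsilon_i,\qquad \tau_{k-1}<i\le\tau_k,\quad k=1,\dots,K+1, \tag{1.1}$$

where $0=\tau_0<\tau_1<\dots<\tau_K<\tau_{K+1}=n$, $\mu_k\ne\mu_{k+1}$, and the $\epsilon_i$ are the errors. The number $K$ of change points is unknown. A standard way to estimate it is to minimize the residual sum of squares plus $\sigma^2\lambda$ times the number of fitted changes, which can be done exactly by dynamic programming (Killick et al., 2012). Each change adds one location and one mean, so the criterion of Schwarz (1978) takes $\lambda=2\log n$. We ask whether this widely used choice recovers $K$, and how small $\lambda$ may be.

For a fixed number of change points, the problem has a long history. Yao (1988) proved consistency of the Schwarz criterion when the jumps are fixed, the segments have lengths proportional to $n$, and the search is limited by a known fixed bound on $K$. Yao and Au (1989) and Lavielle and Moulines (2000) treated more general errors with heavier penalties. Zheng et al. (2022) obtained consistency with the penalty $(2+\varepsilon)\log n$. Zhang and Siegmund (2007) observed that the regularity conditions behind the Schwarz approximation fail in (1.1) and proposed a modified criterion.

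For signals that vary with $n$, the available theory uses still larger penalties. Fryzlewicz (2014) strengthened the penalty to order $(\log n)^{\alpha}$ with $\alpha>1$. Boysen et al. (2009), Wang et al. (2020) and Verzelen et al. (2023) analyzed penalties with sufficiently large constants. The last two papers allow $K$ to diverge and study the signal strength needed for detection. Minimal penalties and the calibration of penalties for the estimation risk were investigated by Birgé and Massart (2007) and Lebarbier (2005).

As far as we know, it has remained open whether the Schwarz penalty itself is consistent when the jumps may shrink and $K$ may grow, and the smallest consistent penalty has not been identified. The difficulty is that the constant 2 turns out to be critical, so that a proof cannot afford to lose even a factor $\sqrt{\log n}$ in probability.

We answer both questions. Under a signal strength condition of the optimal order $\log n$, and for every $K$, the estimated number of changes is wrong with probability at most

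$$C\{n\,\mathbb P(\chi^2_1>\lambda)+n^{-c}\}.$$

Thus a search over all $2^{n-1}$ segmentations costs essentially no more than $n$ single tests. A matching lower bound identifies the minimal penalty as $2\log n-\log\log n$, up to an additive constant. For the criterion of Yao (1988) with unknown variance, we also find the sharp limit on the size of the search.

Section 2 defines the estimators, Section 3 states the results, and Section 4 concludes. All proofs are in the Appendix.

We write $|A|$ for the cardinality of $A$, $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. For integers $a\le b$, let $(a,b]=\{a+1,\dots,b\}$, and let $\bar Y_I$ be the mean of the data on $I$. We put $p(x)=\mathbb P(\chi_1^2>x)$ for $x\in\mathbb R$. The relation $a\asymp b$ means that $a/b$ lies between two positive absolute constants.

## 2 Methodology

### 2.1 Penalized least squares

A set $\mathcal T\subset\{1,\dots,n-1\}$ cuts $(0,n]$ into $|\mathcal T|+1$ segments. Let $\mathrm{RSS}(\mathcal T)=\sum_I\sum_{i\in I}(Y_i-\bar Y_I)^2$, where $I$ runs over these segments. For $\lambda>0$, define

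$$\hat{\mathcal T}_\lambda\in\arg\min_{\mathcal T}\{\mathrm{RSS}(\mathcal T)+\sigma^2\lambda|\mathcal T|\},\qquad \hat K_\lambda=|\hat{\mathcal T}_\lambda|. \tag{2.1}$$

Neither the number nor the lengths of the fitted segments are restricted. Adding the optimality inequalities for two penalties shows that $\hat K_\lambda$ is nonincreasing in $\lambda$.

### 2.2 The Schwarz criterion with unknown variance

When $\sigma$ is unknown, the estimator of Yao (1988) is

$$\tilde{\mathcal T}\in\arg\min_{|\mathcal T|\le U_n}\mathrm{SC}(\mathcal T),\qquad \mathrm{SC}(\mathcal T)=n\log\mathrm{RSS}(\mathcal T)+2|\mathcal T|\log n,\qquad \tilde K=|\tilde{\mathcal T}|. \tag{2.2}$$

Some bound $U_n\le n-2$ is needed, since the saturated model has zero residual. Let $d_n=n-1-U_n$ be the smallest number of residual degrees of freedom allowed.

## 3 Theoretical properties

### 3.1 Basic assumptions

Let $J_k=(\tau_{k-1},\tau_k]$, $n_k=|J_k|$ and $\Delta_k=\mu_{k+1}-\mu_k$. All parameters may depend on $n$.

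**Assumption (A.1).** The errors $\epsilon_1,\dots,\epsilon_n$ are independent $N(0,1)$ variables.

**Assumption (A.2).** For a sufficiently large absolute constant $C_0$,

$$\Delta_k^2\,(n_k\wedge n_{k+1})\ge C_0\,\sigma^2(\lambda\vee\log n),\qquad k=1,\dots,K.$$

Assumption (A.2) places no restriction on $K$. It allows long segments with small jumps and short segments with large jumps in the same signal. For $\lambda\asymp\log n$ its order cannot be improved, since no estimator is uniformly consistent when the right side is a small multiple of $\sigma^2\log n$; see Arias-Castro et al. (2005) and Wang et al. (2020).

### 3.2 Main results

#### 3.2.1 Consistency

**Theorem 3.1.** *Suppose Assumptions (A.1) and (A.2) hold. There are absolute constants $C,c>0$ such that, for all $n\ge2$ and $\lambda>0$, with probability at least $1-C\{np(\lambda)+n^{-c}\}$ we have $\hat K_\lambda=K$ and*

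$$|\hat\tau_k-\tau_k|\le C\sigma^2(\lambda\vee\log n)/\Delta_k^2,\qquad k=1,\dots,K,$$

*where $\hat\tau_1<\dots<\hat\tau_K$ are the elements of $\hat{\mathcal T}_\lambda$.*

The localization rate is that of Wang et al. (2020). The new content is the bound on $\mathbb P(\hat K_\lambda\ne K)$. Since $np(2\log n)\sim(\pi\log n)^{-1/2}$, it has the following consequence.

**Corollary 3.1.** *Under Assumptions (A.1) and (A.2) with $\lambda=2\log n$, the Schwarz criterion satisfies $\mathbb P(\hat K_\lambda\neq K)\le C(\log n)^{-1/2}$.*

#### 3.2.2 The minimal penalty

**Theorem 3.2.** *Suppose Assumption (A.1) holds.*

*(i) For every $n\ge 6$ and $\lambda>0$, some signal satisfying (A.2) has*

$$\mathbb P(\hat K_\lambda\ne K)\ge1-e^{-np(\lambda)/4}-n^{-1}.$$

*(ii) Let $K=1$, $\tau_1=\lfloor n/2\rfloor$ and $\Delta_1^2\tau_1=C_1\sigma^2\log n$, where $C_1\ge3C_0$ is fixed. If $\lambda_n-2\log n+\log\log n\to-\infty$, then $\mathbb P(\hat K_{\lambda_n}\ge2)\to1$.*

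**Corollary 3.2.** *The probability $\mathbb P(\hat K_{\lambda_n}\ne K)$ tends to zero uniformly over the signals satisfying (A.2) if and only if*

$$\lambda_n-2\log n+\log\log n\to\infty.$$

*For $\lambda_n=2\log n$, its supremum over these signals is of exact order $(\log n)^{-1/2}$.*

The corollary follows from Theorems 3.1 and 3.2(i), because the displayed condition is equivalent to $np(\lambda_n)\to0$.

**Remark 3.1.** To isolate a short run of large errors, a fit normally needs two extra change points. Accordingly, $\lambda=1.9\log n$ is already consistent when $K=0$ (Lemma B.2). A weak change point, however, can be moved by about $n/\log n$ positions at a bounded cost. It can then serve as one end of such a run, and only one extra change point is needed. This explains part (ii).

#### 3.2.3 Analysis under unknown variance

**Theorem 3.3.** *Suppose Assumption (A.1) holds, and fix $\eta\in(0,1)$.*

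*(i) If (A.2) holds with $\lambda=3\log n$, $K\le U_n\wedge(n/\log^2n)$, and $d_n\ge(1+\eta)(6n/\pi)^{1/3}$, then $\mathbb P(\tilde K=K)\to1$.*

*(ii) If $K=0$ and $1\le d_n\le(1-\eta)(6n/\pi)^{1/3}$, then $\tilde K/n\to1$ in probability.*

In particular, the choice $U_n=\lfloor n-2n^{1/3}\rfloor$ can replace the known fixed bound of Yao (1988).

## 4 Conclusions

We have shown that the Schwarz criterion consistently estimates the number of change points in a Gaussian mean at the optimal order of signal strength. It exceeds the minimal penalty by only $\log\log n$, and its worst-case error probability therefore decays slowly. The thresholds are specific to Gaussian errors. We have not optimized the constant $C_0$, and the result for unknown variance assumes $K\le n/\log^2n$.

## References

Arias-Castro, E., Donoho, D. L. and Huo, X. (2005). Near-optimal detection of geometric objects by fast multiscale methods. *IEEE Trans. Inform. Theory* **51** 2402–2425.

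Birgé, L. and Massart, P. (2007). Minimal penalties for Gaussian model selection. *Probab. Theory Related Fields* **138** 33–73.

Boysen, L., Kempe, A., Liebscher, V., Munk, A. and Wittich, O. (2009). Consistencies and rates of convergence of jump-penalized least squares estimators. *Ann. Statist.* **37** 157–183.

Bramson, M. (1983). Convergence of solutions of the Kolmogorov equation to travelling waves. *Mem. Amer. Math. Soc.* **44**, no. 285.

Fryzlewicz, P. (2014). Wild binary segmentation for multiple change-point detection. *Ann. Statist.* **42** 2243–2281.

Killick, R., Fearnhead, P. and Eckley, I. A. (2012). Optimal detection of changepoints with a linear computational cost. *J. Amer. Statist. Assoc.* **107** 1590–1598.

Lavielle, M. and Moulines, E. (2000). Least-squares estimation of an unknown number of shifts in a time series. *J. Time Series Anal.* **21** 33–59.

Lebarbier, E. (2005). Detecting multiple change-points in the mean of Gaussian process by model selection. *Signal Process.* **85** 717–736.

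Schwarz, G. (1978). Estimating the dimension of a model. *Ann. Statist.* **6** 461–464.

Siegmund, D. and Venkatraman, E. S. (1995). Using the generalized likelihood ratio statistic for sequential detection of a change-point. *Ann. Statist.* **23** 255–271.

Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. *Ann. Statist.* **51** 1586–1610.

Wang, D., Yu, Y. and Rinaldo, A. (2020). Univariate mean change point detection: penalization, CUSUM and optimality. *Electron. J. Stat.* **14** 1917–1961.

Yao, Y.-C. (1988). Estimating the number of change-points via Schwarz' criterion. *Statist. Probab. Lett.* **6** 181–189.

Yao, Y.-C. and Au, S. T. (1989). Least-squares estimation of a step function. *Sankhyā A* **51** 370–381.

Zhang, N. R. and Siegmund, D. O. (2007). A modified Bayes information criterion with applications to the analysis of comparative genomic hybridization data. *Biometrics* **63** 22–32.

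Zheng, C., Eckley, I. and Fearnhead, P. (2022). Consistency of a range of penalised cost approaches for detecting multiple changepoints. *Electron. J. Stat.* **16** 4497–4546.

# Appendix

## A Some notations

We take $\sigma=1$ and write $L=\log n$ and $\delta=C_0^{-1/2}$. The letters $C,c$ denote positive absolute constants that do not depend on $C_0$. We assume that $\delta$ is small and $n$ is large. Put $w_k=\lfloor10^4L/\Delta_k^2\rfloor$ and $w_0=w_{K+1}=0$. By (A.2), $L/\Delta_k^2\le\delta^2(n_k\wedge n_{k+1})$.

For an interval $I$, let $S_I=\sum_{i\in I}\epsilon_i$ and $Z_I=S_I/\sqrt{|I|}$. By a union bound, the event

$$\mathcal G=\{Z_I^2\le6L\text{ for all intervals }I\}$$

has probability at least $1-1/n$. For adjacent intervals $I,I'$, let

$$t(I,I')=\sqrt{\frac{|I||I'|}{|I|+|I'|}}\,(\bar Y_{I'}-\bar Y_I).$$

Splitting $I\cup I'$ into $I$ and $I'$ lowers the residual sum of squares by $t(I,I')^2$. Since $p(x)\asymp e^{-x/2}/\sqrt{1+x}$ for $x\ge0$,

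$$p(x+y-\xi)\le Cp(x)e^{-y/2+\xi}\qquad\text{for all }x,y,\xi\ge0. \tag{S1}$$

The true and the estimated change points together cut $(0,n]$ into *pieces*. The *anchor* $P_k$ is a longest piece of $J_k$. For $1\le k\le K$, the *cluster* $\mathcal C_k$ consists of the estimated points from the right endpoint of $P_k$ to the left endpoint of $P_{k+1}$, both included. The clusters $\mathcal C_0$ and $\mathcal C_{K+1}$ consist of the estimated points before $P_1$ and after $P_{K+1}$. The clusters partition $\hat{\mathcal T}_\lambda$.

A cluster is *single* or *double* if it has one or two points. A double cluster $\mathcal C_k=\{s<s'\}$ is *microscopic* if $\tau_k$ is not strictly between $s$ and $s'$, $s'-s\le n^{1/4}$, and $\Delta_k^{-2}\ge n^{3/4}$.

Finally, we define variables $X_k$ that measure the noise near $\tau_k$. Set $X_k=0$ if $k\in\{0,K+1\}$ or $\Delta_k^2>84L$. Otherwise, center the errors within each of the two windows $(\tau_k-w_k,\tau_k]$ and $(\tau_k,\tau_k+w_k]$, let $S^{c}_A$ be the sum of the centered errors over $A$, and put

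$$X_k=\max_A\big\{|\Delta_kS^c_A|-|A|\Delta_k^2/32\big\}.$$

The maximum is over the possibly empty subintervals of either window that have $\tau_k$ as an endpoint.

## B Useful lemmas

Assumptions (A.1) and (A.2) are in force in Lemmas B.1–B.3.

**Lemma B.1.** *On $\mathcal G$, the following hold.*

*(i) Each $\tau_k$ is within $84(L\vee\lambda/3)/\Delta_k^2$ of an estimated point. In particular, $\hat K_\lambda\ge K$.*

*(ii) If $G\subset(\tau_{k-1}-w_{k-1},\tau_k+w_k]$ is an interval with $|G|\ge n_k/6$, then $|\bar Y_G-\mu_k|\le C\sqrt{L/n_k}$. This is at most $C\delta|\Delta_j|$ for each jump $\Delta_j$ adjacent to $J_k$.*

*(iii) Let $A$ be an interval in $J_k$ or $J_{k+1}$ with endpoint $\tau_k$. Let $\nu'$ be within $C\delta|\Delta_k|$ of the true mean on $A$, and $\nu$ within $C\delta|\Delta_k|$ of the true mean on the other side of $\tau_k$. Then*

$$\sum_{i\in A}\{(Y_i-\nu)^2-(Y_i-\nu')^2\}\ge|A|\Delta_k^2/2-3|\Delta_kS_A|.$$

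**Lemma B.2.** *Let $1.9L\le\lambda\le3L$. There is an event $\mathcal H\subset\mathcal G$ of probability at least $1-Cn^{-c}$ on which:*

*(i) $|P_k|\ge n_k/5$ for all $k$;*

*(ii) $\mathcal C_0$ and $\mathcal C_{K+1}$ are empty, and every other cluster is single or double;*

*(iii) a double cluster adjacent to another double cluster is microscopic.*

**Lemma B.3.** *Let $1.9L\le\lambda\le3L$.*

*(i) $\mathbb P(X_k>x)\le4e^{-x/16}$ for $x\ge0$.*

*(ii) On $\mathcal H$, if $\mathcal C_k$ is single and $A$ is the interval between its point and $\tau_k$, then $|A|\Delta_k^2\le10X_k$ and $|\Delta_kS_A|\le2X_k$.*

*(iii) On $\mathcal H$, let $\mathcal C_{k-1}=\{a\}$, or let $k=1$ and $a=0$. For $\tau_{k-1}+n_k/5\le r<r'\le\tau_k+w_k$, both $t((a,r],(r,r'])$ and $t((\tau_{k-1},r],(r,r'])$ are at most $C\sqrt L$ in absolute value, and their squares differ by at most $C\delta X_{k-1}$. The mirror statement holds on the right of $\tau_k$, with $X_{k+1}$.*

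The next lemma is a barrier estimate of the kind used by Bramson (1983).

**Lemma B.4.** *Let $T\ge1$ be an integer, $z\ge1$, and $W$ a standard Brownian bridge on $[0,T']$ with $T'\ge T$. Then*

$$\mathbb P\big\{W(j)\le z+3zj/\sqrt T\text{ for }j=1,\dots,T\big\}\le Cz^2\sqrt{\log(T+1)/T}.$$

The last lemma follows from the Gumbel limit law for the largest standardized increment of a Gaussian random walk.

**Lemma B.5** (Siegmund and Venkatraman, 1995). *As $b\to\infty$, $\max_{I\subset(0,b]}Z_I^2=2\log b+\log\log b+O_p(1)$.*

## C Proof of main results

### C.1 Proof of Theorem 3.1

The proof has five steps. Step 1 reduces the theorem to a bound for one double cluster, and Step 2 discretizes its two points. Step 3 treats two points on the same side of the true change point. Steps 4 and 5 treat two points on opposite sides.

**Step 1 (Reduction).** When $\hat K_\lambda=K$, the localization bound follows from Lemma B.1(i). If $\lambda<1.9L$, then $np(\lambda)\ge1$ and there is nothing to prove. If $\lambda>3L$, then $K\le\hat K_\lambda\le\hat K_{3L}$ on $\mathcal G$, and $np(3L)\le n^{-1/2}$. Hence we may assume $1.9L\le\lambda\le3L$. By Lemma B.2, it suffices to prove, for each $1\le k\le K$, that

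$$\mathbb P(\mathcal H,\ \mathcal C_k\text{ is double})\le CNp(\lambda),\qquad N=n_k+n_{k+1}. \tag{S2}$$

Fix $k$, shift the indices so that $\tau_k=0$, and write $\Delta=\Delta_k$ and $\mathcal C_k=\{s<s'\}$. By reversing time and changing the sign of the data, it is enough to treat $\Delta>0$ and the event $|s|\le s'$. On $\mathcal H$, the estimated point nearest to $0$ is then $s$, and

$$|s|\Delta^2\le84L,\qquad s\ge-4n_k/5,\qquad s'\le4n_{k+1}/5. \tag{S3}$$

Let $a$ and $a'$ be the elements of $\hat{\mathcal T}_\lambda\cup\{\tau_0,\tau_{K+1}\}$ that precede $s$ and follow $s'$.

**Step 2 (Rounding).** Let $m$ be the power of two with $m\le s'-s<2m$, and put

$$g=\lceil(m/L)\wedge\Delta^{-2}\rceil,\qquad g'=\lceil m/L\rceil.$$

Round $s$ toward $0$ to a multiple $\bar s$ of $g$, and $s'$ toward $0$ to a multiple $\bar s'$ of $g'$. Then $|s-\bar s|<(m/L)\wedge\Delta^{-2}$ and $s'-\bar s'<m/L$. Thus $m/2\le\bar s'-\bar s\le3m$, and $(\bar s,\bar s')$ also satisfies (S3). We call any possible value of $(m,\bar s,\bar s')$ a *triple*, and write $x=|\bar s|\Delta^2$. For $j\ge1$,

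$$\#\{\text{triples with }x\le j\}\le\sum_m\Big(1+\frac{2j}{g\Delta^2}\Big)\frac{4m}{g'}\le CjN. \tag{S4}$$

Indeed, the terms with $g\ge\Delta^{-2}$ sum to at most $CjN$, since $m\le N$. In the remaining terms $g=g'$, and they sum to at most $Cj\Delta^{-2}\sum_mm/\lceil m/L\rceil^2\le CjL/\Delta^2\le CjN$.

Now fix a triple. The points $\bar s,0,\bar s'$ cut $J_k\cup J_{k+1}$ into at most four blocks. Center the errors within each block, and let $\tilde S_G$ be the sum of the centered errors over $G$. Let $V$ be the largest of the numbers $|\tilde S_G|/\sqrt g$ and $|\tilde S_{G'}|/\sqrt{g'}$. Here $G$ has endpoint $\bar s$ and length less than $g$, $G'$ has endpoint $\bar s'$ and length less than $g'$, and each lies in one block. The maximal inequality for Brownian bridges gives $\mathbb P(V>v)\le Ce^{-cv^2}$. For a large absolute constant $C_2$, put

$$\xi=C_2(1+V)+C_2\delta(X_{k-1}+X_{k+1}).$$

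Each window used in $X_{k\pm1}$ lies either in one block or outside $J_k\cup J_{k+1}$. Hence $\xi$ and the centered errors are jointly independent of the block sums. By Lemma B.3(i) and Hölder's inequality, for small $\delta$,

$$\mathbb Ee^{20\xi}\le C. \tag{S5}$$

**Step 3 (The case $s\ge0$).** Let $I=(s,s']$ and $t=t(I,(s',a'])$. Deleting $s'$ raises the residual sum of squares by $t^2$. After the deletion we may also move $s$ to $0$. Optimality and Lemma B.1(ii)–(iii) give

$$t^2\ge\lambda+\big(s\Delta^2/2-3\Delta|S_{(0,s]}|\big)_+. \tag{S6}$$

Let $t^\circ=t(I,(s',\tau_{k+1}])$. If $\mathcal C_{k+1}$ is not double, then $|t^2-t^{\circ2}|\le C\delta X_{k+1}$ by Lemma B.3(iii). Otherwise $\mathcal C_k$ is microscopic, so $|I|/n_{k+1}\le n^{-1/2}$. By Lemma B.1(ii), both $t$ and $t^\circ$ then equal $-Z_I+O(n^{-1/5})$, and $|t^2-t^{\circ2}|\le1$.

Next let $\bar t=t((\bar s,\bar s'],(\bar s',\tau_{k+1}])$. Rounding transfers the intervals $(\bar s,s]$ and $(\bar s',s']$. Each lies in a block of length at least $cm$, whose average error is at most $C\sqrt{L/m}$ in absolute value on $\mathcal G$. The error sum over either interval is therefore at most $C(1+V)\sqrt{m/L}$ in absolute value, and the definition of $g$ also gives $\Delta|S_{(\bar s,s]}|\le C(1+V)$.

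The two lengths in $t^\circ$ change by factors $1+O(1/L)$. It follows that $|t^\circ-\bar t|\le C(1+V)/\sqrt L$. Both statistics are $O(\sqrt L)$ on $\mathcal G$, so (S6) implies

$$\bar t^{\,2}\ge\lambda+\big(x/2-3\Delta|S_{(0,\bar s]}|\big)_+-\xi.$$

For a fixed triple, $\bar t\sim N(0,1)$, $\Delta S_{(0,\bar s]}\sim N(0,x)$ and $\xi$ are independent. By (S1) and (S5), this event has probability at most

$$Cp(\lambda)\big\{e^{-x/8}+\mathbb P(3\Delta|S_{(0,\bar s]}|>x/4)\big\}\le Cp(\lambda)e^{-cx}.$$

By (S4), the sum over all triples is at most $CNp(\lambda)$.

**Step 4 (The case $s<0$: a necessary condition).** Now $\mathcal C_k$ is not microscopic, so neither adjacent cluster is double. Let $R(\cdot)$ be the residual sum of squares on $J_k\cup J_{k+1}$ with the indicated split points. We claim that

$$R(r)-R(\bar s,\bar s')\ge\lambda-\xi\qquad\text{for all integers }|r|\le w_k. \tag{S7}$$

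On $(a,a']$, optimality shows that the pair $\{s,s'\}$ improves on the single split $r$ by at least $\lambda$. This improvement depends on $a$ only through one squared statistic of the form in Lemma B.3(iii), with the two points $r\wedge s$ and $r\vee s$. The same holds for $a'$. Hence

$$R(r)-R(s,s')\ge\lambda-C\delta(X_{k-1}+X_{k+1}).$$

To round the pair, keep its three fitted levels and transfer $(s,\bar s]$ and $(\bar s',s']$ to the outer segments. If the old and new levels on a transferred interval $G$ are within $M$ of its true mean, the cost is at most $|G|M^2+4M|S_G|$.

On $\mathcal G$ we may take $M=C(\Delta+\sqrt{L/m})$ for the first interval. For the second we may take $M=C\sqrt{L/m}$, because $|s|\Delta\le\sqrt{84L(s'-s)}$. In both cases the average error in the block containing $G$ is at most $M$ in absolute value. Moreover, if $G$ is nonempty, the corresponding grid width $g$ or $g'$ is at most $CM^{-2}$. Each cost is therefore at most $C(1+V)$, which proves (S7).

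Write $h_1=-\bar s$, $h_2=\bar s'$ and $\ell=h_1+h_2$. Then $x=h_1\Delta^2$ and $h_1\le1.1h_2$.

We first treat the triples with $x\le1$. Let

$$t_1=t((\tau_{k-1},\bar s],(\bar s,\bar s']),\qquad t_2=t((\bar s,\bar s'],(\bar s',\tau_{k+1}]).$$

These variables are normal with unit variances and nonnegative means, and they are independent of $\xi$. Taking $r=\bar s$ in (S7) gives $t_2^2\ge\lambda-\xi$. If $\ell\Delta^2\ge L$, then $\mathbb Et_2\le h_1\Delta/\sqrt\ell\le L^{-1/2}$, and this event has probability at most $C\,\mathbb Ep(\lambda-\xi)\le Cp(\lambda)$.

If $\ell\Delta^2<L$, we may also take $r=\bar s'$, which gives $t_1^2\ge\lambda-\xi$. The probability that both inequalities hold with $t_1\le0$ or $t_2\le0$ is at most $Cp(\lambda)$. If both statistics are positive, then $t_1+t_2\le2\Delta\sqrt\ell<2\sqrt L$ on $\mathcal G$. This forces $\xi\ge0.9L$, which has probability at most $Cp(\lambda)$ by (S5).

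By (S4), the triples with $x\le1$ contribute at most $CNp(\lambda)$.

**Step 5 (The case $s<0$ with $x>1$).** Let $A=(-h_1,0]$, $B=(0,h_2]$ and $D=\bar Y_{J_{k+1}}-\bar Y_{J_k}$. On $\mathcal G$ we have $\Delta/2\le D\le2\Delta$, and we condition on such a value of $D$. Define

$$\alpha=D/2-(\bar Y_A-\bar Y_{J_k}),\qquad\beta=D/2-(\bar Y_{J_{k+1}}-\bar Y_B),$$

$$H_1=\frac{h_1n_k}{n_k-h_1},\qquad H_2=\frac{h_2n_{k+1}}{n_{k+1}-h_2},$$

$$u=\sqrt{H_1}\,(D/2-\alpha),\qquad v=\sqrt{H_2}\,(D/2-\beta),\qquad\omega=t(A,B)=\sqrt{h_1h_2/\ell}\,(\alpha+\beta).$$

By (S3), $h_1\le H_1\le1.1h_1$ and $h_2\le H_2\le5h_2$. The variables $u$ and $v$ are independent standard normals, independent of $D$, $\xi$ and the centered errors. Comparing with the fit that has splits at $\bar s,0,\bar s'$ gives $R(0)-R(\bar s,\bar s')=u^2+v^2-\omega^2$. Thus (S7) says that

$$y:=u^2+v^2-\omega^2-\lambda+\xi\ge0,\qquad R(r)-R(0)\ge-y\quad\text{for }|r|\le w_k.$$

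Bound $R(r)$ from above by using the levels $\bar Y_{J_k}$ and $\bar Y_{J_{k+1}}$. This yields

$$2D\big(i\alpha-\tilde S_{(-i,0]}\big)\ge-y\quad(i\le h_1),\qquad2D\big(i\beta+\tilde S_{(0,i]}\big)\ge-y\quad(i\le h_2\wedge w_k). \tag{S8}$$

Taking $i=h_1$ gives $\alpha\ge-y/\sqrt{h_1}$, because $2D\sqrt{h_1}>1$. If $h_2\le w_k$, taking $i=h_2$ gives $\beta\ge-1.1y/\sqrt{h_1}$. If $h_2>w_k$, then $\beta\ge0$ on $\mathcal G$. Also, $|\alpha+\beta|\le1.5|\omega|/\sqrt{h_1}$.

Let $z\ge1$ be the integer with $z-1\le y+\omega^2+\xi<z$. We have shown that the following three conditions hold:

$$|u^2+v^2-\lambda|\le z,\qquad|\alpha|\vee|\beta|\le3z/\sqrt{h_1}, \tag{S9}$$

$$u^2+v^2\ge\lambda+z-1-2\xi, \tag{S10}$$

$$\tilde S_{(-i,0]}\vee(-\tilde S_{(0,i]})\le z/\Delta+3zi/\sqrt{h_1}\qquad\text{for }i\le h_1\wedge h_2. \tag{S11}$$

We sum their joint probability over $z$ and over the triples.

*Control of (S9) and (S10).* Given $D$, $\xi$ and the centered errors, these two conditions have probability at most

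$$Cz\,e^{-z/2+2\xi}\,p(\lambda). \tag{S12}$$

For $z\ge\sqrt L/200$, this follows from (S10) and $\mathbb P(\chi_2^2\ge q)\le e^{-q/2}$.

Let $z<\sqrt L/200$ and $u_0=\sqrt{H_1}D/2$. By (S9), $|u-u_0|\le4z$. Moreover, (S9) forces $u^2\le0.7\lambda$. Otherwise $u_0\ge\sqrt L$, so that $|\alpha|\vee|\beta|\le D/100$. Since $H_2\ge H_1/1.21$, this gives $v^2\ge0.76u^2$ and $u^2+v^2>1.2\lambda$, contrary to (S9).

Now integrate the tail probability of $v^2$ in (S10) over the permitted values of $u$. Bound (S12) follows from (S1), because $e^{-u^2/2}p(\lambda-u^2)\le Cp(\lambda)$ when $u^2\le0.7\lambda$.

*The terms with $z>c_1\sqrt x$.* Here $c_1$ is a small absolute constant. For each $z$, (S4) shows that there are at most $Cz^2N$ such triples. By (S12) and (S5), these terms sum to at most $CNp(\lambda)$.

*The terms with $z\le c_1\sqrt x$.* Since $x\le84L$, we have $z<\sqrt L/200$. Thus (S9) gives $L/2\le v^2\le4L$, together with

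$$v^2=\lambda-u_0^2+O(z\sqrt x)=\lambda-u_0^2+O(Lz/\sqrt x),\qquad|\beta|\le6Dz/\sqrt x.$$

Consequently,

$$H_2=\frac{v^2}{(D/2-\beta)^2}=\frac{4(\lambda-u_0^2)}{D^2}+O\Big(\frac{Lz}{\Delta^2\sqrt x}\Big),\qquad h_2\asymp L/\Delta^2.$$

In particular, $m\asymp L/\Delta^2$ takes a bounded number of values, and $g\asymp g_0:=\lceil\Delta^{-2}\rceil$.

Write $h_1=jg$, so that $1\le j\le84L/\Delta^2$ and $x\ge cj$. The map $h_2\mapsto H_2$ has derivative at least 1. Hence, for given $D$, $z$ and $j$, the number of triples for which (S9) can hold is at most

$$C\Big(1+\frac{Lz}{\Delta^2\sqrt j}\Big). \tag{S13}$$

Let $T=\lfloor(h_1\wedge h_2)/g_0\rfloor$. Then $T\ge1\vee cj$. The centered partial sums on $A$ and on $B$ are two independent Brownian bridges observed at integer times. Restrict (S11) to multiples of $g_0$ and divide by $\sqrt{g_0}$. Applying Lemma B.4 to each bridge shows that (S11) has probability at most $Cz^4j^{-0.9}$.

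By (S12), (S5) and Hölder's inequality, conditions (S9)–(S11) together have conditional probability at most $Cz^5e^{-z/2}j^{-0.8}p(\lambda)$. By (S13), the total is at most

$$Cp(\lambda)\sum_{z\ge1}z^6e^{-z/2}\sum_{1\le j\le84L/\Delta^2}\Big(1+\frac{L}{\Delta^2j^{1.3}}\Big)\le\frac{CL}{\Delta^2}\,p(\lambda)\le CNp(\lambda).$$

This bound is uniform in $D$. Steps 3–5 prove (S2), and the theorem follows. $\square$

### C.2 Proof of Theorem 3.2

(i) Let all segments have length 2, except that the last may have length 3. Take the jumps so large that (A.2) holds and the distance in Lemma B.1(i) is less than 1. On $\mathcal G\cap\{\hat K_\lambda=K\}$, the estimated change points are then the true ones. Optimality requires $(Y_{2i}-Y_{2i-1})^2/2\le\lambda$ in every segment of length 2. There are at least $n/4$ such segments, so $\mathbb P(\hat K_\lambda=K)\le(1-p(\lambda))^{n/4}+1/n$.

(ii) By monotonicity we may assume $1.9L\le\lambda_n\le3L$. On $\mathcal H$ we have $\hat K_{\lambda_n}\ge1$. Suppose that $\hat K_{\lambda_n}=1$, and let $A$ be the interval between the estimated point and $\tau_1$. By Lemmas B.1(ii) and B.3(ii),

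$$\mathrm{RSS}(\hat{\mathcal T}_{\lambda_n})\ge\|\epsilon\|^2-Z_{P_1}^2-Z_{P_2}^2-3|\Delta_1S_A|\ge\|\epsilon\|^2-O_p(1).$$

Here we used that the anchors have lengths of order $n$, so that Kolmogorov's inequality bounds $Z_{P_1}$ and $Z_{P_2}$.

Let $b=\lfloor\Delta_1^{-2}\rfloor$, which is of order $n/L$, and let $I=(s,s']$ maximize $Z_I^2$ over $I\subset(\tau_1,\tau_1+b]$. Fitting the levels $\mu_1,\bar Y_I,\mu_2$ gives

$$\mathrm{RSS}(\{s,s'\})\le\|\epsilon\|^2-Z_I^2+1+2|\Delta_1|\max_{h\le b}|S_{(\tau_1,\tau_1+h]}|=\|\epsilon\|^2-Z_I^2+O_p(1).$$

By Lemma B.5, $Z_I^2=2L-\log L+O_p(1)$. Optimality would therefore require $\lambda_n\ge2L-\log L-O_p(1)$, an event whose probability tends to zero. $\square$

### C.3 Proof of Theorem 3.3

Let $\mathcal T^*$ be the set of true change points. All statements below hold with probability tending to one, uniformly over the signals considered. We have $\|\epsilon\|^2=n+O(\sqrt{nL})$ and $\mathrm{RSS}(\mathcal T^*)=n(1+o(1))$. For a candidate $\mathcal T$, write $j=n-1-|\mathcal T|$.

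**Step 1 (Moderately large models).** Let $m_0=\lceil n/L^{3/2}\rceil$. We have $\mathrm{RSS}(\mathcal T)\ge\mathrm{RSS}(\mathcal T\cup\mathcal T^*)$, and the difference $\|\epsilon\|^2-\mathrm{RSS}(\mathcal T\cup\mathcal T^*)$ is chi-square with at most $|\mathcal T|+K+1$ degrees of freedom. A union bound gives

$$\mathrm{RSS}(\mathcal T)\ge\|\epsilon\|^2-Cm\log L\qquad\text{whenever }|\mathcal T|\le m,\quad m_0\le m\le4n/L. \tag{S14}$$

If $|\mathcal T|=m$ lies in this range, then $\mathrm{SC}(\mathcal T)-\mathrm{SC}(\mathcal T^*)\ge mL-Cm\log L>0$.

**Step 2 (Large models).** The variable $\mathrm{RSS}(\mathcal T)$ is stochastically at least $\chi_j^2$, so $\mathbb P(\mathrm{RSS}(\mathcal T)\le q)\le(eq/j)^{j/2}$. There are at most $(en/j)^j$ candidates for each $j$. Hence $\mathrm{RSS}(\mathcal T)\ge e^{-5}j^3/n^2$ for all $\mathcal T$ with $j\ge n^{1/3}$, and

$$n^{-1}\{\mathrm{SC}(\mathcal T)-\mathrm{SC}(\mathcal T^*)\}\ge3\log(j/n)-5+2(1-j/n)L-o(1).$$

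The right side is concave in $j$ and exceeds 1 at $j=10n^{1/3}$ and at $j=n(1-4/L)$. No candidate in between can be a minimizer.

**Step 3 (Nearly saturated models).** For $j\le10n^{1/3}$,

$$n^{-1}\{\mathrm{SC}(\mathcal T)-\mathrm{SC}(\mathcal T^*)\}=\log\{n\,\mathrm{RSS}(\mathcal T)\}+o(1). \tag{S15}$$

Let $\gamma_i=(Y_{i+1}-Y_i)/\sqrt2$, and let $\Gamma_j$ be the sum of the $j$ smallest $\gamma_i^2$. For fixed $q$, the number of $i$ with $|\gamma_i|\le qn^{-2/3}$ has mean at most $\sqrt{2/\pi}\,qn^{1/3}$, with asymptotic equality when $K=0$. Its variance is at most three times its mean, since the $\gamma_i$ are 1-dependent. Chebyshev's inequality and monotonicity in $q$ give, uniformly in $j\le10n^{1/3}$,

$$\Gamma_j\ge\frac{\pi j^3}{6n^2}-o(1/n),\qquad\text{with equality up to }o(1/n)\text{ when }K=0. \tag{S16}$$

By (S15), a minimizer in this range has $\mathrm{RSS}(\mathcal T)\le2/n$. Then $\gamma_i^2\le2/n$ for all $j$ indices $i\notin\mathcal T$. The expected number of adjacent pairs of indices with $\gamma_i^2\le2/n$ is $O(1)$. Thus all but $\lfloor L\rfloor$ of these $j$ indices correspond to segments of length 2, and $\mathrm{RSS}(\mathcal T)\ge\Gamma_{j-\lfloor L\rfloor}$ for $j>L$. By (S15) and (S16), no candidate with $(1+\eta)(6n/\pi)^{1/3}\le j\le10n^{1/3}$ is a minimizer.

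**Step 4 (Conclusion).** Under the conditions of (i), Steps 1–3 give $\tilde K<m_0$. Put $\tilde\lambda=2L\,\mathrm{RSS}(\tilde{\mathcal T})/n$. By (S14) and $\mathrm{SC}(\tilde{\mathcal T})\le\mathrm{SC}(\mathcal T^*)$, we have $2L-1<\tilde\lambda<3L$.

By concavity of the logarithm, $\tilde{\mathcal T}$ also minimizes $\mathrm{RSS}(\mathcal T)+\tilde\lambda|\mathcal T|$ over $|\mathcal T|\le U_n$. Theorem 3.1 gives $\hat K_{2L-1}=\hat K_{3L}=K\le U_n$. Comparing $\tilde{\mathcal T}$ with these two minimizers gives $\hat K_{3L}\le\tilde K\le\hat K_{2L-1}$, which proves (i).

For (ii), take $j=\lceil(1-\eta)(6n/\pi)^{1/3}\rceil$, and let $\mathcal T$ omit the indices of the $j$ smallest $|\gamma_i|$. These values are $O(n^{-2/3})$, so no two of the indices are adjacent and $\mathrm{RSS}(\mathcal T)=\Gamma_j$. By (S15) and (S16),

$$\mathrm{SC}(\mathcal T)-\mathrm{SC}(\emptyset)=n\{3\log(1-\eta)+o(1)\}.$$

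By Steps 1 and 2, every candidate with more than $10n^{1/3}$ residual degrees of freedom has criterion value at least $\mathrm{SC}(\emptyset)-o(n)$. Hence $\tilde K\ge n-1-10n^{1/3}$. $\square$

## D Proofs of useful lemmas

### D.1 Proof of Lemma B.1

(i) This is a standard splitting argument; see Wang et al. (2020). Suppose that $1\le h\le n_k\wedge n_{k+1}$ and that no estimated point is at distance less than $h$ from $\tau_k$. Adding the points $\tau_k-h,\tau_k,\tau_k+h$ cannot improve (2.1), so

$$\sqrt{h/2}\,|\Delta_k|-\sqrt{12L}\le\big|t((\tau_k-h,\tau_k],(\tau_k,\tau_k+h])\big|\le\sqrt{3\lambda}.$$

Thus $h\Delta_k^2\le84(L\vee\lambda/3)$. By (A.2), this excludes $h=n_k\wedge n_{k+1}$ and proves the distance bound. The resulting neighborhoods of the $\tau_k$ are disjoint, so $\hat K_\lambda\ge K$.

(ii) The noise contributes at most $\sqrt{6L/|G|}$. A part of $G$ beyond $\tau_j$, with $j\in\{k-1,k\}$, contributes at most $w_j|\Delta_j|/|G|\le CL/(|\Delta_j|n_k)\le C\delta\sqrt{L/n_k}$.

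(iii) The sum equals $(\nu'-\nu)\{|A|(2\mu-\nu-\nu')+2S_A\}$, where $\mu$ is the true mean on $A$. The claim follows for small $\delta$. $\square$

### D.2 Proof of Lemma B.2

**Step 1 (A union bound).** We approximate intervals on dyadic grids, as in Arias-Castro et al. (2005). For an interval $I$, let $q$ be the largest power of two not exceeding $1\vee|I|/L$. Let $I^\circ$ be the largest subinterval of $I$ whose endpoints are multiples of $q$. On $\mathcal G$ we have $|Z_I|\le|Z_{I^\circ}|+2\sqrt6$, and hence $Z_I^2\le Z_{I^\circ}^2+C\sqrt L$.

Counting by dyadic length gives two bounds:

- The intervals with one prescribed endpoint produce at most $CL^2$ different $I^\circ$.
- The intervals of length at least $\ell$ in a prescribed interval of length $N$ produce at most $CL^2N/\ell$ different $I^\circ$.

Consider a deterministic family of tuples of at most 15 disjoint intervals that produces at most $M\le n^5$ rounded tuples. The rounded intervals in a tuple remain disjoint. By the chi-square tail bound, outside an event of probability $Cn^{-c}$, every tuple in the family satisfies

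$$\sum_IZ_I^2\le2\log M+L/100. \tag{S17}$$

We apply (S17) to a bounded number of families, and let $\mathcal H$ be the intersection of the resulting events with $\mathcal G$.

**Step 2 (Anchors).** For pairs of adjacent intervals, $M\le CnL^4$, so the sum in (S17) is at most $2.02L$. Suppose that $r\ge2$ estimated points lie strictly inside $J_k$. Deleting the inner $r-2$ of them costs at most the sum of $Z_I^2$ over the $r-1$ segments between these points. Hence $1.9(r-2)\le2.02\lfloor r/2\rfloor$, which gives $r\le4$ and proves (i).

By Lemma B.1(i), the estimated point nearest to $\tau_k$ belongs to $\mathcal C_k$. Also, the estimated segment $Q_k$ that contains $P_k$ extends beyond an endpoint $\tau_j$ of $J_k$ by at most $84L/\Delta_j^2$. So Lemma B.1(ii) applies to $Q_k$.

**Step 3 (A comparison).** From the left end of $Q_k$ to the right end of $Q_{k+1}$, replace the fit by $\mu_k$ up to $\tau_k$ and by $\mu_{k+1}$ afterwards. This saves $|\mathcal C_k|-1$ change points. On each piece $P$ from $P_k$ to $P_{k+1}$, the new level is the true mean, so the cost is at most $Z_P^2$.

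On the part $O$ of $Q_k$ to the left of $J_k$, the cost is at most

$$2|\bar Y_{Q_k}-\mu_k|\,\Big|\sum_{i\in O}(Y_i-\mu_k)\Big|\le C\sqrt{L/n_k}\;L/|\Delta_{k-1}|\le C\delta L.$$

The same holds at the right end. Therefore

$$(|\mathcal C_k|-1)\lambda\le\sum_{P\text{ from }P_k\text{ to }P_{k+1}}Z_P^2+C\delta L. \tag{S18}$$

The same argument bounds $(|\mathcal C_k|+|\mathcal C_{k+1}|-2)\lambda$ for $k<K$, using the pieces from $P_k$ to $P_{k+2}$. It bounds $|\mathcal C_0|\lambda$ using the pieces up to and including $P_1$, and likewise for $\mathcal C_{K+1}$.

**Step 4 (Cluster sizes).** Call a piece *free* if it is not an anchor and has no endpoint among $\tau_0,\dots,\tau_{K+1}$. Given $k$, each non-free piece in (S18) has at most $CL^2$ rounded versions.

Let $r=|\mathcal C_k|\le9$. We can choose at most $\lfloor r/2\rfloor$ points of $\mathcal C_k$ that include an endpoint of each of its free pieces. Any one of these points determines $k$ up to two choices. If no point is needed, there are at most $n$ choices for $k$. For $r\ge2$ we may thus take $M\le n^{\lfloor r/2\rfloor}L^C$.

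By (S17) and (S18), $1.9(r-1)\le2\lfloor r/2\rfloor+0.1$, and so $r\le2$. For $\mathcal C_0$ and $\mathcal C_{K+1}$ the index is fixed, and we obtain $1.9r\le2\lfloor r/2\rfloor+0.1$, so $r=0$. This proves (ii).

**Step 5 (Adjacent double clusters).** Suppose that $\mathcal C_k$ is double but not microscopic, and that an adjacent cluster is double. Each of the two has at most one free piece. As in Step 4, there are at most $nL^C$ choices for $k$ and all rounded pieces other than the free piece of $\mathcal C_k$.

That piece, if present, is either longer than $n^{1/4}$ or has an endpoint within $84Ln^{3/4}$ of $\tau_k$. In both cases it has at most $n^{3/4}L^C$ rounded versions. Hence $M\le n^{7/4}L^C$, and Step 3 gives $3.8L\le2\lambda\le3.6L$. This contradiction proves (iii). $\square$

### D.3 Proof of Lemma B.3

(i) The centered partial sums in a window form a Brownian bridge of length $w_k$ observed at integer times. A bridge of length $w$ crosses a line with end heights $a_0,a_1\ge0$ with probability $e^{-2a_0a_1/w}$. Take $a_0=x/|\Delta_k|$ and $a_1=a_0+w_k|\Delta_k|/32$, and sum over the two windows and the two signs.

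(ii) If $\Delta_k^2>84L$, then $A$ is empty. Otherwise $A$ lies in one of the windows. On $\mathcal G$, the average error in that window is at most $\sqrt{6L/w_k}\le|\Delta_k|/32$ in absolute value. So $|\Delta_kS_A|\le X_k+|A|\Delta_k^2/16$.

Moving the estimated point to $\tau_k$ cannot improve the fit, so Lemma B.1(iii) gives $|A|\Delta_k^2\le6|\Delta_kS_A|$. These two inequalities imply both claims.

(iii) Let $G=(r,r']$, $G_0=(\tau_{k-1},r]$ and $G_1=(a,r]$. We have $|G|\le2n_k$ and

$$\sqrt{|G|}\,|\bar Y_G-\mu_k|\le\sqrt{6L}+|\Delta_k|\sqrt{w_k}\le C\sqrt L.$$

Together with Lemma B.1(ii), this bounds both statistics by $C\sqrt L$. If $k=1$ they coincide.

Otherwise, let $A$ be the interval between $a$ and $\tau_{k-1}$. By (ii),

$$|\bar Y_{G_1}-\bar Y_{G_0}|=\frac1{|G_1|}\Big|\sum_{i\in A}(Y_i-\bar Y_{G_0})\Big|\le\frac{CX_{k-1}}{|\Delta_{k-1}|n_k}\le\frac{C\delta X_{k-1}}{\sqrt{Ln_k}}.$$

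The normalizing factors of the two statistics differ by a relative amount of at most $C|A|/n_k\le C\delta^2X_{k-1}/L$. Hence the statistics differ by at most $C\delta X_{k-1}/\sqrt L$, and their squares by at most $C\delta X_{k-1}$. $\square$

### D.4 Proof of Lemma B.4

Given $W(1),\dots,W(T)$, the deviations of $W$ from its linear interpolation are independent bridges of length 1. With probability at least $1/2$, they all stay below $\kappa=C\sqrt{\log(T+1)}$. The probability in the lemma is therefore at most twice the probability that $W(t)\le z+\kappa+3zt/\sqrt T$ for all $t\in[0,T]$.

Conditioning on $W(T)$ and using the crossing formula from Section D.3, the latter probability is at most

$$\frac{2(z+\kappa)}{T}\,\mathbb E\big\{z+\kappa+3z\sqrt T+|W(T)|\big\}\le Cz^2\sqrt{\frac{\log(T+1)}{T}}.\qquad\square$$
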